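\documentclass[12pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\1}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf The Hall--Janson coverage theorem,\\ uniformly in the dimension and the shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

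\begin{abstract}
Let translates of a convex body $K\subset\R^d$ of unit volume arrive, as a space-time Poisson process of unit intensity, on a flat torus of volume $M$ in which $K-K$ embeds. Let $\tau$ be the time at which the torus is covered. For fixed $d$ and $K$, the results of Hall and of Janson give a Gumbel limit for such cover times, with an explicit centring $\ell$. We prove that $\tau$, suitably centred, is within Kolmogorov distance $Cd/\ell$ of the standard Gumbel law, where $C$ is an absolute constant. This bound tends to zero as $M\to\infty$, uniformly over all dimensions and all convex bodies. The centring differs from $\ell$ by $O(d^3/\ell)$, and always by $o(d)$; for cubes the difference is at least $d(d-1)/(4\ell)$. When $M=e^{O(d)}$ and $d\to\infty$, it follows that the random covering threshold is $d\log\partial_K+d\log\log d+O(d)$, where $\partial_K$ is the least surface area of an affine image of $K$ of unit volume.
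\end{abstract}

\section{Introduction and statement of results}

How many randomly placed copies of a convex body does it take to cover a region of $d$-space? This question has been studied in two regimes. In stochastic geometry the dimension is fixed and the region grows. There Hall \cite{Hall} and Janson \cite{Janson} found a Gumbel limit, and Penrose and Yang \cite{PY} gave a rate of convergence for balls. In discrete geometry, where random translates have been a source of economical coverings since the work of Rogers \cite{Rogers}, it is the dimension that grows, and much less is known. In this paper we prove one quantitative limit theorem that applies in both regimes and to every convex body.

Let $d\ge1$. Write $|\cdot|$ for volume and $o$ for the origin, and let $K\subset\R^d$ be a convex body with $|K|=1$. Let $\Lambda$ be a lattice with
\begin{equation}\label{e:pack}
\Lambda\cap 2(K-K)=\{o\},
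\end{equation}
that is, a packing lattice for $K-K$, and set $\TT:=\R^d/\Lambda$. For each point $(x,t)$ of a Poisson process of unit intensity on $\TT\times[0,\infty)$, the \emph{grain} $K+x$ arrives at time $t$. Thus at time $t$ the mean number of grains covering a given point is $t$. Given a compact set $A\subset\TT$ of positive volume, let $\tau$ be the first time at which $A$ is covered, and set
\[
M:=|A|,\qquad \eta:=M^{-1}|A+(K-K)|-1 .
\]
If $A=\TT$ then $\eta=0$ and $M\ge|K-K|\ge2^d$. Compact subsets of $\R^d$ are included by taking $\Lambda$ sufficiently sparse.

Let $S$ be the surface area measure of $K$, a measure on the unit sphere. Janson's constant is
\begin{equation}\label{e:alpha}
\alpha:=\frac1{d!}\int|\det(u_1,\dots,u_d)|\,\1\{\mathbf e\in{\rm Cone}(u_1,\dots,u_d)\}\,S(du_1)\cdots S(du_d),
\end{equation}
which has the same value for almost every unit vector $\mathbf e$. It equals $1$ for a cube and $(\pi\theta_{d-1}/\theta_d)^{d-1}/d!$ for a ball, where $\theta_d$ is the volume of the Euclidean unit ball \cite{Janson,PY}. Let $\ell$ be the largest solution of
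\begin{equation}\label{e:ell}
M\alpha\,\ell^de^{-\ell}=1 .
\end{equation}
In this notation the classical result for translates reads as follows.

\begin{theorem}[Hall, Janson]\label{t:HJ}
Fix $d$, $K$ and a compact $A_0\subset\R^d$ of positive volume with boundary of volume zero. If $A=RA_0$ and $R\to\infty$, then $\PP[\tau\le\ell+s]\to\exp(-e^{-s})$ for all $s\in\R$.
\end{theorem}

Our main result requires nothing to be fixed.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that the following holds for all $d$, $K$, $\Lambda$ and $A$ as above with $M\ge\max(2^d,C)$. There is a number $m$, depending only on $K$ and $M$, such that
\begin{equation}\label{e:main}
\sup_{s\in\R}\big|\PP[\tau\le m+s]-\exp(-e^{-s})\big|\le C\Big(\frac d\ell+\eta\Big)
\end{equation}
and
\begin{equation}\label{e:centre}
|m-\ell|\le C\min\Big(\frac{d^3}{\ell},\ \frac{d}{\sqrt{\log(\ell/d)}}\Big).
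\end{equation}
If $K$ is a cube, then $\ell-m\ge d(d-1)/(4\ell)$.
\end{theorem}

We shall see that
\begin{equation}\label{e:ellLB}
\ell\ge\log M+\tfrac d2\log\tfrac d{2\pi}.
\end{equation}
Hence $d/\ell\to0$ as $M\to\infty$, however $d$ and $K$ vary. So the cover time of the torus always has Gumbel fluctuations on the scale $1$. Janson's centring $\ell$ is asymptotically correct for every body if $d^3=o(\log M)$, but for cubes it is correct only if $d^2=o(\log M)$.

For fixed $d$, we obtain Theorem \ref{t:HJ} with error $O(\eta+1/\log M)$. For single coverage by equal balls, this is the rate found in \cite{PY}. That paper raises the question of other shapes, and its method excludes $d=1$; Theorem \ref{t:main} applies to translates of any convex body and to all $d\ge1$.

We turn to the regime $M=e^{O(d)}$. Rogers \cite{Rogers} showed that translates of any convex body can cover $\R^d$ with density $d\log d+d\log\log d+O(d)$, and Dumer \cite{Dumer} obtained $(\frac12+o(1))d\log d$ for balls. Bukh, Gao, Liu, Pikhurko and Sun \cite{BGLPS} studied Poisson coverings of the tori \eqref{e:pack}. They found the threshold $(\frac12+o(1))d\log d$ for balls and $(1+o(1))d\log d$ for cubes, and proved the lower bound $\frac12d\log d-(1+o(1))d\log\log d$ for every body. As far as we know, the leading term had not been determined for a general body, and no limit law for $\tau$ was known as $d\to\infty$. (Calka and Dadoun \cite{CD} apply Janson's theorem to high-dimensional random polytopes, but the sphere they cover has fixed dimension.)

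Let $\partial_K$ be the least surface area of an affine image of $K$ of unit volume. It is of order $\sqrt d$ for balls and cross-polytopes, and of order $d$ for cubes and simplices.

\begin{corollary}\label{c:high}
Let $A=\TT$ and $M=R^d$, where $R$ stays bounded as $d\to\infty$. With probability tending to one, uniformly in $K$ and $\Lambda$,
\[
\tau=\ell+o(d)=d\log\partial_K+d\log\log d+O(d).
\]
In particular,
\[
\tau=\begin{cases}
\frac12d\log d+d\log\log d+d\log\big(eR\sqrt{\pi/8}\big)+o(d)&\text{for balls},\\[2pt]
d\log d+d\log\log d+d\log R+o(d)&\text{for cubes}.
\end{cases}
\]
Moreover, for $d\ge3$, translates of any convex body $K$ can cover $\R^d$ with density at most $d\log\partial_K+d\log\log d+Cd$, with $C$ an absolute constant.
\end{corollary}

Here is an outline of the proof. The method of \cite{PY} is to count local minima of the vacant set, whose mean number is about $M\alpha t^de^{-t}$. The case of cubes shows that in high dimensions this count does not give the coverage probability. We count instead small isolated clusters of vacant points, which we call holes. Their intensity is $e^{-t}\Theta(t)$, where $\Theta(t)$ is the expected reciprocal volume of the hole at a vacant point, as in the harmonic mean formula of Aldous \cite{Aldous}. We have no closed expression for $\Theta$, and direct estimates lose a factor $C^d$. Two arguments overcome this.

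First, $\Theta'/\Theta$ is essentially the rate at which grains cover a given point of a hole without covering the whole hole. We sample a point near the hole with weight $e^{-N(x)}$, where $N(x)$ is the number of grains covering $x$. One extra grain changes this sampling density by a bounded factor, as in the exponential mechanism of McSherry and Talwar \cite{MT}. The Mecke formula then bounds $t\Theta'/\Theta$ by a multiple of the mean of $N$ at the sampled point. In that mean, the lost factor $C^d$ costs only $O(d)$.

Second, to compare $\Theta(t)$ with $\alpha t^d$, we gradually replace the grains by half-spaces. The idea that a small vacant region looks like a cell cut out by random hyperplanes goes back to \cite{Hall,Janson}. Interpolation lets us use it without any regularity of $K$ and without loss in the dimension.

Some questions remain. We do not know whether $d^3$ in \eqref{e:centre} can be replaced by $d^2$, which would be optimal. We also do not treat grains of random shape or size, or multiple coverage; for fixed $d$ these are considered in \cite{Janson}, and with rates for balls in \cite{PY}.

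\section{Reduction to a counting problem}\label{s:red}

Throughout, $c$ and $C$ denote positive absolute constants, which may change from line to line. In this section and the next we work in $\R^d$.

We begin with some geometry. For a nonempty bounded set $D$ with support function $h_D$, define
\[
w(D):=\int h_D\,dS,\qquad v(D):=1-|\{x:x+D\subset K\}| .
\]
Both are increasing in $D$, and both are translation invariant, since $\int u\,S(du)=o$. All distances and diameters will refer to the norm
\[
\|y\|:=w(\{o,y\})=\tfrac12\int|\ip yu|\,S(du).
\]
Write $B(x,r)$ for its closed balls, and $B_r:=B(o,r)$. Then $B_1$ is the polar projection body of $K$. Also set $g(y):=|K\cap(K+y)|=1-v(\{o,y\})$.

\begin{lemma}\label{l:geom}
For nonempty bounded $D$,
\begin{equation}\label{e:vw}
1-e^{-w(D)}\le v(D)\le w(D).
\end{equation}
In particular, $0\le w-v\le w^2/2$ and $1-\|y\|\le g(y)\le e^{-\|y\|}$. Also $B_1\subset K-K$, and
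\begin{equation}\label{e:ball}
w(B_r)\le2dr,\qquad |K+B_r|\le e^{2dr},\qquad 1/d!\le|B_1|\le(2\pi/d)^{d/2}.
\end{equation}
\end{lemma}

\begin{proof}
We use standard facts from \cite{Schneider}. We may take $D$ compact and convex with $o\in D$. Set $K_s:=\{x:x+sD\subset K\}$, so that $K_{s+\eps}=\{x:x+\eps D\subset K_s\}$. The function $s\mapsto|K_s|$ is continuous, and it is log-concave by the Brunn--Minkowski inequality. Where it is positive, its right derivative is $-\int h_D\,dS_{K_s}$, by Aleksandrov's variational formula for Wulff shapes. This derivative equals $-w(D)$ at $s=0$, and it is always at least $-w(D)$ by monotonicity of mixed volumes. Hence $1-w(D)\le|K_1|\le e^{-w(D)}$, which is \eqref{e:vw}. Since $g(y)>0$ when $\|y\|<1$, we have $B_1\subset K-K$.

Let $y_1,\dots,y_d$ be an Auerbach basis for the norm. Then $h_{B_r}(u)\le r\sum_i|\ip{y_i}u|$, so $w(B_r)\le2dr$. The function $s\mapsto\log|K+sB_r|$ is concave with derivative $w(B_r)$ at $0$, which gives the second bound in \eqref{e:ball}. Next, $1=\int g\le\int e^{-\|y\|}dy=d!\,|B_1|$. Finally, Petty's projection inequality states that $|B_1|\le(\theta_d/\theta_{d-1})^d$, and $\theta_d/\theta_{d-1}\le\sqrt{2\pi/d}$.
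\end{proof}

Given $r>0$, let $Y$ be uniform on $B_r$ and set $\sigma_r(u):=\EE|\ip Yu|$. Then $\int\sigma_r\,dS\le2r$. The next proof uses the entropy and pigeonhole argument familiar from discrepancy theory \cite{Spencer}.

\begin{lemma}\label{l:slab}
For any countable family of unit vectors $u_i$ and numbers $a_i\ge\sigma_r(u_i)$,
\[
\PP\big[\,|\ip Y{u_i}|\le a_i\text{ for all }i\,\big]\ge\exp\Big(-C\sum_i\sigma_r(u_i)^2/a_i^2\Big).
\]
\end{lemma}

\begin{proof}
It is enough to treat finite families. Let $\xi_i$ be the nearest integer to $\ip Y{u_i}/(2a_i)$. Then $|\xi_i|\le\ip Y{u_i}^4/a_i^4$. By Borell's comparison of moments for log-concave laws, $p_i:=\EE|\xi_i|\le C\sigma_r(u_i)^4/a_i^4$. Comparison with a two-sided geometric law shows that the entropy of $\xi_i$ is at most $\log(1+2p_i)+p_i\log(1+1/p_i)\le C\sqrt{p_i}$. So the vector $(\xi_i)$ takes some value with probability at least $\exp(-C\sum_i\sqrt{p_i})$. To finish, note that $(z_i)\mapsto\PP[|\ip Y{u_i}-z_i|\le a_i\text{ for all }i]$ is even and log-concave, and so is largest at the origin.
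\end{proof}

An \emph{obstacle} is either a translate of $K$ or a half-space $H(u,s):=\{y:\ip yu\le s\}$. Let $\mu_0$ be Lebesgue measure on the translates of $K$, and let $\mu_1$ be the measure $S(du)\,ds$ on half-spaces. Both are translation invariant. For bounded $D$ and any point $x$,
\begin{equation}\label{e:cut}
\mu_0\{G:x\in G,\ D\not\subset G\}=v(D\cup\{x\}),\qquad
\mu_1\{G:x\in G,\ D\not\subset G\}=w(D\cup\{x\}).
\end{equation}
Given $a,b\ge0$, not both zero, we set
\[
\mu:=a\mu_0+b\mu_1,\qquad t:=a+b,\qquad\delta:=d/t .
\]

\begin{lemma}\label{l:tuples}
For $k\ge1$ and $r>0$,
\[
\mu^k\{(G_1,\dots,G_k):o\in\cap_iG_i,\ B_r\not\subset\cup_iG_i\}\le\binom{d+k}k(Ctr)^k .
\]
\end{lemma}

\begin{proof}
Fix all the obstacles except $G_i$, and apply \eqref{e:cut} and \eqref{e:vw} with $D=B_r\setminus\cup_{j\ne i}G_j$. This shows that replacing $\mu$ by $t\mu_1$ in the $i$th coordinate can only increase the measure. So it suffices to treat $\mu=\mu_1$.

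Fix the normals $u_1,\dots,u_k$, and consider the convex body
\[
P:=\{(y,s)\in B_r\times\R^k:-\sigma_r(u_i)\le s_i\le\ip y{u_i}\text{ for all }i\}.
\]
Its projection $P'$ on $\R^k$ contains every vector of offsets that we need to count. By Lemma \ref{l:slab}, its section at $s=(-\sigma_r(u_i))_{i\le k}$ has volume at least $e^{-Ck}|B_r|$. By an inequality of Rogers and Shephard \cite{RS}, the volume of $P'$ times that of any such section is at most $\binom{d+k}k|P|$. Therefore
\[
|P'|\le\binom{d+k}k\frac{e^{Ck}}{|B_r|}\int_{B_r}\prod_{i=1}^k\big(|\ip y{u_i}|+\sigma_r(u_i)\big)\,dy .
\]
Each factor in the product has $S$-integral at most $4r$, and the result follows.
\end{proof}

For a configuration $\omega$ of obstacles, let $N(x)$ be the number of obstacles containing $x$, and let $V=V(\omega):=\{x:N(x)=0\}$ be the vacant set. Let $\PP_o$, with expectation $\EE_o$, be the law of a Poisson process with intensity $\mu$ restricted to the obstacles not containing $o$. Define a $\sigma$-finite measure $\MM$ on configurations by
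\begin{equation}\label{e:M}
\MM[f]:=\sum_{k\ge0}\frac1{k!}\int\1\{o\in\cap_{i\le k}G_i\}\,\EE_o[f(\omega+G_1+\dots+G_k)]\,\mu^k(d(G_1,\dots,G_k)).
\end{equation}
Here $\MM[f]$ denotes the integral of $f$, and we write $\MM[f;E]$ for $\MM[f\1_E]$. Almost everywhere, only finitely many obstacles meet each bounded set, so $V$ is open. The restriction of $\MM$ to $\{o\in V\}$ is $\PP_o$. If $b=0$, then $e^{-t}\MM$ is the law of the Poisson process of grains of intensity $t$.

The measure $\MM$ is unchanged if $o$ is replaced in \eqref{e:M} by another point $x$. Indeed, on a class of obstacles of finite mass $q$, the Poisson law is $e^{-q}$ times the measure $\sum_k\mu^k/k!$. By \eqref{e:cut}, the obstacles containing $o$ but not $x$ have the same finite mass as those containing $x$ but not $o$. Thus $\MM$ is translation invariant. It is a product of two measures that satisfy the Mecke formula (see \cite{LP}), so for $f\ge0$,
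\begin{equation}\label{e:Mecke}
\MM\Big[\sum_{G\in\omega}f(\omega,G)\Big]=\MM\Big[\int f(\omega+G,G)\,\mu(dG)\Big].
\end{equation}

Let $E_r(x)$ be the event that the obstacles containing $x$ do not cover $B(x,r)$. It occurs whenever $V$ meets $B(x,r)$. For $y\ge0$ we have
\[
\sum_k\binom{d+k}k\frac{y^k}{k!}=e^y\sum_j\binom dj\frac{y^j}{j!}\le e^{y+2\sqrt{dy}} .
\]
Hence Lemma \ref{l:tuples} gives, for all $z>0$,
\begin{equation}\label{e:gen}
\MM[z^{N(o)};E_r(o)]\le\exp\big(Cztr+C\sqrt{dztr}\big).
\end{equation}
For $r=\delta$ and $z\le e$, the right side is at most $C^d$.

Let $N'(y)$ be the number of obstacles that contain $y$ but not $o$. It depends only on the factor $\PP_o$ in \eqref{e:M}, under which it is Poisson with mean between $\frac t2\min(\|y\|,1)$ and $t\|y\|$. We often use the estimate $\int e^{-ct\|y\|}dy=d!\,|B_1|(ct)^{-d}\le C^d|B_\delta|$. For instance, since $(1-e^{-1/2})/2>1/10$,
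\begin{equation}\label{e:I0}
\EE_o[I_0]\le C^d|B_\delta|,\qquad\text{where } I_0:=\int_{B_1}e^{-N'(x)/2+t\|x\|/10}\,dx .
\end{equation}

Set $\rho:=10^{-3}$. A \emph{hole} is a nonempty set $\Gamma\subset V$ with $\diam\Gamma\le\rho$ and $\dist(\Gamma,V\setminus\Gamma)\ge3\rho$. A hole is an open set and a union of components of $V$. Distinct holes are at least $3\rho$ apart, so a ball of radius $\rho$ meets at most one of them. If some point of $V\cap B_\rho$ lies in no hole, then the event
\[
\cB:=\{\diam(V\cap B_{5\rho})>\rho\}
\]
occurs.

From now on all estimates assume that $\delta\le\delta_0$, where $\delta_0$ is a sufficiently small absolute constant. This allows us to absorb factors of the form $(C/\delta)^{Cd}$ or $t^C$ into $e^{-ct}$, which we do without comment.

\begin{lemma}\label{l:two}
For all $y\in\R^d$,
\begin{equation}\label{e:two}
\MM[E_\delta(o)\cap E_\delta(y)]\le C^de^{-ct\min(\|y\|,1)} .
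\end{equation}
Moreover, $\MM[\cB]\le e^{-ct}$.
\end{lemma}

\begin{proof}
Since $N'(y)\le N(y)$, the Cauchy--Schwarz inequality bounds the left side of \eqref{e:two} by
\[
\MM[e^{-N'(y)};E_\delta(o)]^{1/2}\,\MM[e^{N(y)};E_\delta(y)]^{1/2}.
\]
The first integral equals $\EE_o[e^{-N'(y)}]\,\MM[E_\delta(o)]$, so \eqref{e:two} follows from \eqref{e:gen}.

On $\cB$, the set of pairs $(x,y)\in B_1^2$ for which $\|x-y\|\ge\rho/2$ and $E_\delta(x)\cap E_\delta(y)$ occurs has measure at least $|B_\delta|^2$. Hence $\MM[\cB]\le\delta^{-2d}C^de^{-ct}$.
\end{proof}

Thus vacant points outside holes are negligible, and it remains to count holes. Set $\varphi(\omega):=1/|\Gamma|$ if $o$ lies in a hole $\Gamma$, and $\varphi(\omega):=0$ otherwise. Define
\[
\Theta=\Theta(a,b):=\EE_o[\varphi].
\]
For $r\le\rho$ we have $\int_{B_r}\varphi(\omega-x)\,dx\le\1_{E_r(o)}$. So by translation invariance,
\begin{equation}\label{e:ThUB}
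\Theta\,|B_r|\le\MM[E_r(o)]<\infty
\end{equation}
for all $a$ and $b$. Let $\QQ$ be the probability measure with density $\varphi/\Theta$ with respect to $\PP_o$. Under $\QQ$, we write $\Gamma$ for the hole containing $o$.

If $F(\omega,\Gamma,x)\ge0$ is invariant under simultaneous translation of its arguments, then
\begin{equation}\label{e:Camp}
\Theta\,\QQ\Big[\int F(\omega,\Gamma,x)\,dx\Big]=\MM\Big[\sum_{\text{holes }\Gamma}F(\omega,\Gamma,o)\Big].
\end{equation}
To see this, write the left side as $\int\MM[\sum_\Gamma\1\{o\in\Gamma\}F(\omega,\Gamma,x)/|\Gamma|]\,dx$ and translate by $-x$. This Campbell formula says that $\Theta$ is the intensity of holes under $\MM$, and that $\QQ$ describes the typical hole.

\begin{lemma}\label{l:crude}
We have $c^d\le\Theta|B_\delta|\le C^d$. For translation invariant $f(\omega,\Gamma)\ge0$,
\begin{equation}\label{e:transfer}
\QQ[f]\le C^d\,\MM\Big[\sum_{\Gamma:\,\Gamma\cap B_\delta\ne\emptyset}f(\omega,\Gamma)\Big].
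\end{equation}
Also $\QQ[e^{ct\diam\Gamma}]\le C^d$.
\end{lemma}

\begin{proof}
The upper bound on $\Theta$ follows from \eqref{e:ThUB} and \eqref{e:gen}. By Lemma \ref{l:two}, $\PP_o[\varphi>0]\ge1/2$. So by the Cauchy--Schwarz inequality,
\[
\tfrac14\le\Theta\,\EE_o|V\cap B_\rho|\le\Theta\int e^{-t\|y\|/2}dy\le\Theta\,2^d|B_\delta| .
\]
For every $x$ we have $\Theta\QQ[f]=\MM[\sum_\Gamma f\1\{x\in\Gamma\}/|\Gamma|]$. Integrating over $x\in B_\delta$ gives \eqref{e:transfer}.

A hole of diameter greater than $s$ that meets $B_\delta$ contains a point $z$ with $s/2\le\|z\|\le2\rho$. In that case $E_\delta(o)\cap E_\delta(y)$ occurs for all $y\in B(z,\delta)$. By \eqref{e:transfer} and \eqref{e:two},
\[
\QQ[\diam\Gamma>s]\le\frac{C^d}{|B_\delta|}\int_{\|y\|\ge s/2-\delta}e^{-ct\|y\|}dy\le C^de^{-cts},
\]
and the last assertion follows.
\end{proof}

\section{The expected number of holes}\label{s:exp}

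Write $\Theta(t):=\Theta(t,0)$. In this section we prove the following.

\begin{proposition}\label{p:Theta}
For $t\ge d/\delta_0$,
\begin{gather}
0\le\Theta'(t)/\Theta(t)\le Cd/t,\label{e:slope}\\
\Big|\log\frac{\alpha t^d}{\Theta(t)}\Big|\le C\min\Big(\frac{d^3}t,\ \frac d{\sqrt{\log(t/d)}}\Big).\label{e:value}
\end{gather}
If $K$ is a cube, then $\log(\alpha t^d/\Theta(t))\ge d(d-1)/(4t)$.
\end{proposition}

Suppose that $f\ge0$ depends only on the obstacles meeting a fixed ball, and that $\EE_o[f]<\infty$ for all $a,b$. Then $\EE_o[f]$ is the exponential of a linear function of $(a,b)$ times an everywhere convergent power series. Termwise differentiation gives the usual formula
\begin{equation}\label{e:Russo}
\partial_a\EE_o[f]=\EE_o\Big[\int_{G\not\ni o}\big(f(\omega+G)-f(\omega)\big)\,\mu_0(dG)\Big],
\end{equation}
and likewise for $\partial_b$ with $\mu_1$.

\begin{lemma}\label{l:deriv}
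Both $\partial_a\log\Theta-\QQ[v(\Gamma)]$ and $\partial_b\log\Theta-\QQ[w(\Gamma)]$ lie in $[0,e^{-ct}]$.
\end{lemma}

\begin{proof}
Apply \eqref{e:Russo} to $\varphi$, which is determined by $V\cap B_{4\rho}$. Let $i\in\{0,1\}$. If $\Gamma$ is a hole of $\omega$ and $\Gamma\not\subset G$, then $\Gamma\setminus G$ is a hole of $\omega+G$. So by \eqref{e:Camp}, the contribution of the configurations in which $o$ lies in a hole is
\begin{align*}
&\Theta\,\QQ\Big[\int_\Gamma\int_{G\not\ni x}\Big(\frac1{|\Gamma\setminus G|}-\frac1{|\Gamma|}\Big)\mu_i(dG)\,dx\Big]
=\Theta\,\QQ\Big[\int\1\{\Gamma\not\subset G\}\frac{|\Gamma\cap G|}{|\Gamma|}\,\mu_i(dG)\Big].
\end{align*}
By \eqref{e:cut}, this is $\Theta\QQ[v(\Gamma)]$ for $i=0$ and $\Theta\QQ[w(\Gamma)]$ for $i=1$.

The remaining contribution is nonnegative, and for every $x$ it equals
\[
\MM\Big[\1\{x\in V(\omega),\ x\text{ lies in no hole of }\omega\}\int\varphi\big((\omega+G)-x\big)\,\mu_i(dG)\Big].
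\]
Integrate over $x\in B_\rho$. The integrand vanishes unless $\cB$ occurs and $G$ meets $B_{5\rho}$ without containing it. By \eqref{e:ball}, such obstacles have $\mu_i$-measure at most $e^d$. Also the integral of $\varphi((\omega+G)-x)$ over $B_\rho$ is at most $1$. So this contribution is at most $e^d\MM[\cB]/|B_\rho|$, which is at most $e^{-ct}\Theta$ by Lemmas \ref{l:two} and \ref{l:crude}.
\end{proof}

A typical hole has diameter $O(\delta)$, but \eqref{e:ball} then gives only $w(\Gamma)=O(d\delta)$. The next lemma removes the extra factor $d$. It is the main step towards the Gumbel law.

\begin{lemma}\label{l:key}
We have $\QQ[a\,v(\Gamma)+b\,w(\Gamma)]\le Cd$.
\end{lemma}

\begin{proof}
For a hole $\Gamma$ of $\omega$, define
\[
Z:=\int_{\Gamma+B_\rho}e^{-N(x)}dx,\qquad I:=\int_{\Gamma+B_\rho}e^{-N(x)/2+t\dist(x,\Gamma)/10}dx ,
\]
and let $\nu(\omega,\Gamma,x):=Z^{-1}e^{-N(x)}\1\{x\in\Gamma+B_\rho\}$. Extend $\QQ$ by a random point $X$ with conditional density $\nu(\omega,\Gamma,\cdot)$.

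If $\Gamma$ meets $B_\delta$, then $E_\delta(o)$ occurs, $I\le e^dI_0$, and $B_\delta\subset\Gamma+B_\rho$. Since $N(x)\le N(o)+N'(x)$, Jensen's inequality then gives
\[
Z^{-1}\le e^{N(o)}|B_\delta|^{-2}\int_{B_\delta}e^{N'(x)}dx .
\]
By \eqref{e:transfer}, \eqref{e:gen} and \eqref{e:I0}, we get $\QQ[I]\le C^d|B_\delta|$ and $\QQ[Z^{-1}]\le C^d/|B_\delta|$. Therefore
\[
\QQ\big[e^{N(X)/4+t\dist(X,\Gamma)/20}\big]\le\QQ[(I/Z)^{1/2}]\le C^d .
\]
Together with the diameter bound in Lemma \ref{l:crude}, this yields
\begin{equation}\label{e:NX}
\QQ[N(X)]\le Cd,\qquad\QQ[\Gamma\not\subset B(X,\rho)]\le e^{-ct}.
\end{equation}

Now suppose that $\Gamma\subset B_\rho$ is a hole of $\omega$, and that $G$ contains $o$ but not $\Gamma$. Then $\Gamma\setminus G$ is a hole of $\omega+G$ inside $B_\rho$. Passing to it does not increase $Z$, and it increases $N(o)$ by one. Hence
\[
\nu(\omega,\Gamma,o)\le e\,\nu(\omega+G,\Gamma\setminus G,o).
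\]
We use in turn \eqref{e:cut} with \eqref{e:Camp}, this inequality, \eqref{e:Mecke}, and \eqref{e:Camp} again:
\begin{align*}
\Theta\,\QQ[a\,v(\Gamma)+b\,w(\Gamma);\Gamma\subset B(X,\rho)]
&\le\MM\Big[\sum_{\Gamma\subset B_\rho}\nu(\omega,\Gamma,o)\,\mu\{G:o\in G,\ \Gamma\not\subset G\}\Big]\\
&\le e\,\MM\Big[\int_{G\ni o}\ \sum_{\text{holes }\Gamma'\text{ of }\omega+G}\nu(\omega+G,\Gamma',o)\,\mu(dG)\Big]\\
&=e\,\MM\Big[N(o)\sum_\Gamma\nu(\omega,\Gamma,o)\Big]=e\,\Theta\,\QQ[N(X)].
\end{align*}
Since $a\,v(\Gamma)+b\,w(\Gamma)\le2d\rho t$ always, the result follows from \eqref{e:NX}.
\end{proof}

Next we consider the model with half-spaces only, that is, $(a,b)=(0,t)$. Here $V$ is convex, and $\EE_o|V|=\int e^{-t\|y\|}dy$ is finite, so $V$ is bounded $\MM$-almost everywhere. Set $\Theta_*:=\EE_o[1/|V|]$, and let $\QQ_*$ have density $1/(\Theta_*|V|)$ with respect to $\PP_o$. Formula \eqref{e:Camp} holds for $\Theta_*$ and $\QQ_*$, by the same proof, if $V$ is regarded as the only hole whenever it is nonempty.

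\begin{lemma}\label{l:flat}
We have $\Theta_*=\alpha t^d$ and $\Theta(0,t)\le\Theta_*\le(1+e^{-ct})\Theta(0,t)$. Under $\QQ_*$, up to a translation, $o$ lies in the closure of $V$, and the configuration consists of $d$ half-spaces with $o$ on their boundaries together with a sample from $\PP_o$. Moreover,
\begin{equation}\label{e:alphabd}
\frac1{d!\,|B_1|}\le\alpha\le\frac{C^d}{d^d|B_1|}.
\end{equation}
\end{lemma}

\begin{proof}
We count lowest vertices, as in \cite{Janson,PY}. By Fubini's theorem, almost every unit vector $\mathbf e$ lies outside the span of $S^{d-1}$-almost every $(d-1)$-tuple of normals. Fix such an $\mathbf e$. The offsets have densities, so almost everywhere any boundary hyperplanes with a common point have linearly independent normals. Hence, if $V\ne\emptyset$, the function $\ip\cdot{\mathbf e}$ has a unique minimiser $q$ on the closure of $V$. This point lies on the boundaries of $d$ half-spaces $H(u_i,s_i)$ with $\mathbf e\in{\rm Cone}(u_1,\dots,u_d)$, and lies in no other half-space. Conversely, if a point has these properties, then $V$ is nonempty and that point is $q$.

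For translation invariant $f\ge0$, the Campbell formula gives $\EE_o[f/|V|]=\MM[f;q\in[0,1]^d]$. Apply \eqref{e:Mecke} $d$ times, and change variables from $(s_1,\dots,s_d)$ to $q$, with Jacobian $|\det(u_1,\dots,u_d)|$. We obtain
\[
\EE_o\Big[\frac f{|V|}\Big]=\frac{t^d}{d!}\int|\det(u_1,\dots,u_d)|\,\1\{\mathbf e\in{\rm Cone}(u_1,\dots,u_d)\}\,
\EE_o\Big[f\Big(\omega+\sum_{i=1}^dH(u_i,0)\Big)\Big]S^d(du).
\]
This proves that $\Theta_*=\alpha t^d$, and gives the description of $\QQ_*$.

For every $x$ we have $\Theta_*-\Theta(0,t)=\MM[1/|V|;x\in V,\diam V>\rho]$. Averaging over $x\in B_\rho$ bounds this by $\MM[\cB]/|B_\rho|\le e^{-ct}\Theta(0,t)$. Finally, the lower bound in \eqref{e:alphabd} is the inequality $\Theta_*\ge1/\EE_o|V|$, and the upper bound follows from Lemma \ref{l:crude}.
\end{proof}

These lemmas will give the bound $Cd^3/t$ in \eqref{e:value}. For the other bound we need an interpolation that is less sensitive to single obstacles. Set $\beta:=\frac14\log(1/\delta)$, which is large, and define
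\[
Z_\beta:=\int_{B_\rho}e^{-\beta N(x)}dx,\qquad\Psi(a,b):=\EE_o[1/Z_\beta].
\]
We regard $\beta$ as fixed when differentiating $\Psi$.

\begin{lemma}\label{l:soft}
We have $\Psi(0,t)\le2\Theta(t)\exp(Cd\beta^2e^{-\beta})$.
\end{lemma}

\begin{proof}
Let $a+b=t$. Under $\PP_o$ we have $Z_\beta\le I_0$, so $1/\Psi\le\EE_o[Z_\beta]\le C^d|B_\delta|$. With $r:=\delta e^{-3\beta}$, Jensen's inequality gives
\[
\EE_o[Z_\beta^{-3}]\le|B_r|^{-4}\int_{B_r}\EE_o[e^{3\beta N(x)}]\,dx\le e^d|B_r|^{-3}\le e^{C\beta d}|B_\delta|^{-3}.
\]
The same argument shows that $\Psi$ is finite for all parameter values. If $o$ lies in a hole, then $1/Z_\beta\le\varphi$. So by H\"older's inequality and Lemmas \ref{l:two} and \ref{l:crude},
\begin{equation}\label{e:PsiTh}
\Psi(t,0)\le\Theta(t)+\EE_o[Z_\beta^{-3}]^{1/3}\,\MM[\cB]^{2/3}\le2\Theta(t).
\end{equation}

Let $\nu$ be the probability measure on $B_\rho$ with density $e^{-\beta N}/Z_\beta$. Then
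\[
\Psi^{-1}\EE_o\Big[Z_\beta^{-1}\int e^{t\|x\|/20}\nu(dx)\Big]\le\Psi^{-1}\EE_o[Z_\beta^{-3/2}I_0^{1/2}]\le e^{C\beta d}.
\]
The left side is an exponential moment of $\|x\|$ under a probability measure, and so
\begin{equation}\label{e:second}
\EE_o\Big[Z_\beta^{-1}\int\|x\|^2\nu(dx)\Big]\le C\beta^2\delta^2\,\Psi .
\end{equation}

Adding $G$ multiplies $1/Z_\beta$ by $\sum_{k\ge0}(1-e^{-\beta})^k\nu(G)^k$. For $D=\{x_1,\dots,x_k\}$, the obstacles that contain $D$ but not $o$ have $\mu_0$-measure $v(D\cup\{o\})-v(D)$ and $\mu_1$-measure $w(D\cup\{o\})-w(D)$. By Lemma \ref{l:geom}, the second exceeds the first by at most
\[
\tfrac12w(D\cup\{o\})^2\le\tfrac12\Big(\sum_j\|x_j\|\Big)^2\le\tfrac k2\sum_j\|x_j\|^2 .
\]
Integrate this against $\nu^k$, and use \eqref{e:Russo} and \eqref{e:second}. This gives
\[
(\partial_b-\partial_a)\log\Psi\le C\beta^2\delta^2\sum_{k\ge1}k^2(1-e^{-\beta})^k\le C\beta^2\delta^2e^{3\beta}.
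\]
Now integrate along the segment from $(t,0)$ to $(0,t)$, and use $t\delta^2=de^{-4\beta}$ and \eqref{e:PsiTh}.
\end{proof}

\begin{lemma}\label{l:hard}
We have $\alpha t^d\le8\Psi(0,t)\exp\big(Cd(\log\beta)^2/\beta\big)$.
\end{lemma}

\begin{proof}
We work with half-spaces only. We first show that
\begin{equation}\label{e:fat}
\QQ_*\big[|V|\ge(c/\beta)^d|B_\delta|\big]\ge\tfrac12e^{-2d/\beta}.
\end{equation}
Write $\sigma:=\sigma_\delta$. Let $T\omega$ be obtained from $\omega$ by replacing each $H(u,s)$ with $H(u,s-\sigma(u)/\beta)$. The map $T$ commutes with translations and preserves $\mu$. The half-spaces that contain $o$ before the shift but not after it have mass $q:=(t/\beta)\int\sigma\,dS\le2d/\beta$. So by \eqref{e:M}, the image of $\MM$ under $T$ is $e^q\MM$.

Represent $\QQ_*$ as in Lemma \ref{l:flat}, with half-spaces $H(u_i,s_i)$, where $s_i\le0$. Set $a_i:=|s_i|+\sigma(u_i)$. Then
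\[
V(T\omega)\supset\beta^{-1}\{y\in B_\delta:|\ip y{u_i}|<a_i\text{ for all }i\}.
\]
The mean of $\sum_i\sigma(u_i)^2/a_i^2$ is $d+t\int\sigma\,dS\le3d$. So by Lemma \ref{l:slab}, with $\QQ_*$-probability at least $1/2$ we have $|V(T\omega)|\ge v_0$, where $v_0:=(c/\beta)^d|B_\delta|$. The Campbell formula now gives
\[
\tfrac12\Theta_*\le\MM\big[|V(T\omega)|^{-1};\ o\in V(T\omega),\ |V(T\omega)|\ge v_0\big]=e^q\,\Theta_*\QQ_*[|V|\ge v_0],
\]
which proves \eqref{e:fat}.

Let $I_*:=\int_{\R^d}e^{-N(x)/2+t\dist(x,V)/10}dx$. By the same representation, $\QQ_*[I_*]\le C^d|B_\delta|$. By Markov's inequality and \eqref{e:fat}, with $\QQ_*$-probability at least $\frac14e^{-2d/\beta}$ we have $I_*/|V|\le(C\beta)^d\le\beta^{2d}$. Set
\[
Z_*:=\int_{\R^d}e^{-\beta N(x)}dx,\qquad k_0:=6d\beta^{-1}\log\beta,\qquad r:=30\delta\log\beta .
\]
Note that $Z_*\ge|V|$. On the event just described, the density $e^{-\beta N}/Z_*$ therefore gives the set $\{x:N(x)>k_0\text{ or }\dist(x,V)\ge r\}$ a mass of at most
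\[
(e^{-\beta k_0/2}+e^{-tr/10})\beta^{2d}=2\beta^{-d}\le\tfrac12 .
\]
By the Campbell formula,
\[
\tfrac18e^{-2d/\beta}\alpha t^d\le\MM\big[e^{-\beta N(o)}/Z_*;\ N(o)\le k_0,\ E_r(o)\big].
\]
Since $Z_*\ge e^{-\beta N(o)}\int_{B_\rho}e^{-\beta N'(x)}dx$, the product structure of $\MM$ bounds the right side by $\Psi(0,t)\,\MM[N(o)\le k_0,E_r(o)]$. Finally, \eqref{e:gen} with $z=\beta^{-2}$ gives
\[
\MM[N(o)\le k_0,E_r(o)]\le\beta^{2k_0}\exp\big(Cd\beta^{-1}\sqrt{\log\beta}\big)\le\exp\big(Cd(\log\beta)^2/\beta\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{l:cube}
If $K=[0,1]^d$, then $\Theta(t)\le t^d\prod_{j=0}^{d-1}(1+j/t)^{-1}$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_d$ be the coordinate vectors, and let $q$ be the lexicographically least point of the closure of a hole $\Gamma$. Almost everywhere, no two grains have facets in a common hyperplane. So near $q$, the grains containing $q$ are described by sign conditions on disjoint sets of coordinates of $y-q$. By minimality, the positive orthant at $q$ is the only orthant that is locally vacant. This forces $q$ to lie in exactly $d$ grains $G_1,\dots,G_d$, with $G_j$ equal to $\{y:y_j\le q_j\}$ near $q$.

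By \eqref{e:Mecke}, points $q$ with the latter property have intensity $t^d$ under $\MM$, and the configuration seen from such a point is as follows. For $j\ne i$, let $U_{ij}$ be the distance that one can travel from $q$ in direction $e_j$ within $G_i$. These distances are independent and uniform on $(0,1)$. The other grains form an independent sample from $\PP_o$. Let $X_j$ be the distance from $q$ to the first of these in direction $e_j$. A grain not containing $q$ meets at most one of the $d$ rays, so the $X_j$ are independent and exponential with rate $t$.

Suppose that $U_{ij}<s<X_j$ for some $i<j$. For small $\eps>0$, consider the polygonal path from $q$ to $q+se_j$ to $q+se_j-\eps e_i$. Its translates by small positive multiples of $(1,\dots,1)$ are vacant, and hence lie in $\Gamma$. So its endpoint lies in the closure of $\Gamma$ and precedes $q$, a contradiction. Therefore
\[
\Theta(t)\le t^d\prod_{j=2}^d\PP\Big[X_j\le\min_{i<j}U_{ij}\Big]\le t^d\prod_{j=2}^d\EE[e^{-(j-1)X_j}],
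\]
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Theta}]
Lemmas \ref{l:deriv} and \ref{l:key} with $b=0$ give \eqref{e:slope}. Lemma \ref{l:cube} gives the assertion about cubes, since then $\alpha=1$.

Write $\QQ_b$ for $\QQ$ with parameters $(t-b,b)$. By Lemmas \ref{l:deriv} and \ref{l:flat},
\begin{equation}\label{e:interp}
\log\frac{\alpha t^d}{\Theta(t)}=\int_0^t\QQ_b[w(\Gamma)-v(\Gamma)]\,db+O(e^{-ct}).
\end{equation}
The integrand is nonnegative, so for \eqref{e:value} we need only upper bounds.

We first prove the bound $Cd^3/t$. If $t\le d^2$, it follows from Lemmas \ref{l:crude} and \ref{l:flat}. Suppose that $t>d^2$. By Lemma \ref{l:crude}, there is an absolute constant $L$ such that
\[
\QQ_b[(\diam\Gamma)^2;\diam\Gamma>L\delta]\le\delta^2/d^2 .
\]
Recall that $w(\Gamma)\le2d\diam\Gamma$. If $\diam\Gamma\le L\delta$, then $w(\Gamma)\le2Ld\delta\le2L$, and so $w(\Gamma)\le Cv(\Gamma)$ by \eqref{e:vw}. By Lemma \ref{l:key},
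\[
\QQ_b[w(\Gamma)^2]\le Cd\delta\,t^{-1}\QQ_b[(t-b)v(\Gamma)+b\,w(\Gamma)]+4\delta^2\le Cd\delta^2 .
\]
Since $w-v\le w^2/2$, the integral in \eqref{e:interp} is at most $Cd^3/t$.

Lemmas \ref{l:soft} and \ref{l:hard} bound the left side of \eqref{e:interp} by $\log16+Cd/\sqrt\beta$. If $d\ge\sqrt\beta$, this gives the second bound in \eqref{e:value}. Otherwise $d^3/t=d^2e^{-4\beta}\le d/\sqrt\beta$, and the second bound follows from the first.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We return to the grains on $\TT$ at time $t\ge d/\delta_0$. Give $\TT$ the quotient distance, and define $V$ and its holes as before. By \eqref{e:pack} and the inclusion $B_1\subset K-K$, the ball $B_{1/2}$ embeds isometrically in $\TT$, and $B_{1/2}-K$ embeds injectively. So the traces of the grains on a ball of radius $1/2$ have the same law as under $e^{-t}\MM$ with $(a,b)=(t,0)$.

Place a uniformly distributed \emph{marker} in each hole, independently. The markers form a stationary point process with intensity
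\[
\lambda=\lambda(t):=e^{-t}\Theta(t).
\]
By \eqref{e:slope},
\begin{equation}\label{e:lam}
-1\le(\log\lambda)'(t)\le-1+Cd/t\le-1/2 .
\end{equation}
We need one more ingredient, whose proof we postpone.

\begin{proposition}\label{p:Po}
For $t\ge d/\delta_0$ and every Borel set $D\subset\TT$,
\[
\big|\PP[D\text{ contains no marker}]-e^{-\lambda|D|}\big|\le e^{-ct}+C\,2^{d/8}\,t\lambda .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:alphabd} and \eqref{e:ball}, for $t\ge d$ we have $(d/2\pi)^{d/2}\le\alpha t^d\le(Ct)^d$. For large $M$, the right side of \eqref{e:ellLB} is at least $cd\log\log M$, uniformly in $d$. It follows that $\ell$ exists and satisfies \eqref{e:ellLB}, and that we may take $d/\ell$ to be as small as we wish. Also $\ell\le\log M+d\log(C\ell)$ and $2^d\le M$, so $\ell\le C(\log M)^2$.

By \eqref{e:ell}, $M\lambda(\ell)=\Theta(\ell)/(\alpha\ell^d)$. Hence, by \eqref{e:lam} and \eqref{e:value}, there is a unique $m\ge\ell/2$ with
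\[
M\lambda(m)=1,
\]
and it satisfies \eqref{e:centre}. In particular $|m-\ell|\le\ell/4$. For cubes, the lower bound on $\ell-m$ follows from the last part of Proposition \ref{p:Theta} and the first inequality in \eqref{e:lam}.

For \eqref{e:main} we may assume that $\eta\le1$. Let $s\ge-\log\ell$ and $t:=m+s$, so that $t\ge\ell/2$. By \eqref{e:lam}, $M\lambda(t)=e^{-\kappa s}$ for some $\kappa\in[1-Cd/\ell,1]$. The derivative of $\exp(-e^{-\kappa s})$ in $\kappa$ is bounded uniformly in $s\in\R$ and $\kappa\in[1/2,1]$. Hence
\begin{equation}\label{e:gum}
\big|e^{-M\lambda(t)}-\exp(-e^{-s})\big|\le Cd/\ell .
\end{equation}
Also $M\lambda(t)\le\ell$, and $t\lambda(t)\le2\ell^2/M$ because $t\lambda(t)$ is decreasing. So the error in Proposition \ref{p:Po} is at most $e^{-c\ell}+C\ell^2M^{-7/8}\le C/\ell$.

Set $A':=A+(K-K)$. If $\tau\le t$, then $A$ contains no marker. If $\tau>t$, then either $A'$ contains a marker, or some $x\in A\cap V$ lies in no hole. In the latter case, the translate of $\cB$ by $y$ occurs for every $y$ in $B(x,\rho)\subset A'$. The probability of this is at most
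\[
|A'|\,e^{-t}\MM[\cB]/|B_\rho|\le2M\lambda(t)e^{-ct}\le C/\ell .
\]
Therefore
\[
e^{-(1+\eta)M\lambda(t)}-C/\ell\le\PP[\tau\le t]\le e^{-M\lambda(t)}+C/\ell .
\]
The two exponentials differ by at most $\eta$. With \eqref{e:gum}, this proves \eqref{e:main} for $s\ge-\log\ell$. For smaller $s$ it follows by monotonicity, since both distribution functions are $O(d/\ell+\eta)$ at $s=-\log\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:high}]
The bounds on $\ell$ in the preceding proof show that $\ell/d$ is of order $\log d$. So $\tau=\ell+o(d)$ with probability tending to one, by Theorem \ref{t:main}. Giannopoulos and Papadimitrakis \cite{GP} proved that the polar projection body of a convex body of unit volume satisfies $c/\partial_K\le|B_1|^{1/d}\le C/\partial_K$. By \eqref{e:alphabd},
\[
\ell=d\log R+\log(\alpha d^d)+d\log(\ell/d)=d\log\partial_K+d\log\log d+O(d).
\]
For cubes, $\alpha=1$ and $\ell/d\sim\log d$. For balls, $d\alpha^{1/d}\sim e\sqrt{\pi d/2}$ and $\ell/d\sim\frac12\log d$. Substituting these in the first equality gives the two expansions.

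The Minkowski--Hlawka theorem and the Rogers--Shephard bound $|K-K|\le4^d$ provide a lattice satisfying \eqref{e:pack} with $M\le8^d$. For large $d$, with positive probability, by time $\ell+d$ the torus is covered and at most $(\ell+2d)M$ grains have arrived. Periodic extension gives a covering of $\R^d$ of density at most $\ell+2d$. Bounded values of $d$ are covered by \cite{Rogers}.
\end{proof}

It remains to prove Proposition \ref{p:Po}. The torus may be so small that almost any two locations can be covered by one grain, so we cannot rely on a finite range of dependence. We use instead a correlation inequality, proved by the device of Boppana and Spencer \cite{BS}. By \eqref{e:pack}, at most one term of $\sum_{k\in\Lambda}g(y-x+k)$ is nonzero. So by Lemma \ref{l:geom}, the mean number of grains containing both $x$ and $y$ is at most $te^{-\dist(x,y)}$.

\begin{lemma}\label{l:Harris}
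Let $D_1,D_2\subset\TT$ be balls at distance at least $r$ from each other, and let $F_i:=\{V\cap D_i\ne\emptyset\}$. Then $\PP[F_1\cap F_2]\le\exp(te^{-r})\,\PP[F_1]\PP[F_2]$.
\end{lemma}

\begin{proof}
Let $x_1,x_2,\dots$ be dense in $D_1$. Since $V$ is open, we can partition $F_1$ according to the first $i$ with $x_i\in V$. Given $x_i\in V$, the grains still form a Poisson process, and the event that $x_1,\dots,x_{i-1}$ are covered is increasing. By the Harris inequality \cite{LP}, for every decreasing event $F$,
\[
\PP[F_1\cap F]\le\PP[F_1]\sup_{x\in D_1}\PP[F\mid x\in V].
\]
Take $F=F_2$. Then apply the same inequality to $D_2$ and the event $\{x\in V\}$, to get $\PP[F_2\mid x\in V]\le\exp(te^{-r})\PP[F_2]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Po}]
Set $\gamma:=e^{16\rho d}$, so that $|K+B_{8\rho}|\le\gamma$ and $\gamma^5\le2^{d/8}$. Let $p:=\PP[V\cap B_\rho\ne\emptyset]$. By Lemma \ref{l:crude} and Jensen's inequality, $\QQ[e^{d\diam\Gamma/\rho}]\le e^{C\delta d}\le\gamma$. So by \eqref{e:Camp} and Lemma \ref{l:two},
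\begin{equation}\label{e:p}
p\le\lambda\,\QQ\big[|\Gamma+B_\rho|\big]+e^{-t}\MM[\cB]\le2\gamma\lambda|B_\rho| .
\end{equation}

Let $\omega$ be the process of grains, and let $\omega^*$ be its Palm version given a marker at $o$. The law of $\omega^*$ has density $\varphi/\lambda$ with respect to that of $\omega$. Call a grain \emph{inner} if it meets $B_{5\rho}$, that is, if it is $K+x$ with $x\in J:=B_{5\rho}-K$. Since $\varphi$ depends only on the inner grains, we can write
\[
\omega=\omega_{\rm out}+\omega_{\rm in},\qquad\omega^*=\omega_{\rm out}+\omega^*_{\rm in},
\]
with three independent processes on the right. Give common holes the same marker, except for the hole of $\omega^*$ at $o$. Call a marker other than $o$ \emph{unmatched} if it belongs to only one of the two configurations.

We use the Chen--Stein method in its Palm coupling form \cite[Chapter 10]{BHJ}. It bounds the total variation distance between the number $W$ of markers in $D$ and the Poisson law of the same mean by $\sup_x\EE|W-W_x|$. Here $W_x$ is the number of other markers in $D$ given a marker at $x$, coupled with $W$ in any way. By stationarity, it suffices to bound the expected number of unmatched markers.

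Define
\[
U_0:=\{y\in\TT:t|J\cap(J+y)|>1\},\qquad U:=U_0+B_\rho .
\]
Then $B_\rho\subset U$. With $J':=J+B_{3\rho}$, every $y\in U+B_{2\rho}$ satisfies $t|J'\cap(J'+y)|>1$. Integrating over $y$ gives $|U+B_{2\rho}|\le t\gamma^2$. We consider three groups of markers.

\smallskip
\emph{Markers of $\omega$ in $U$.} Their expected number is at most $t\gamma^2\lambda$.

\smallskip
\emph{Markers of $\omega^*$ in $U\setminus\{o\}$.} For $U'\subset\TT\setminus\{o\}$, the expected number of markers of $\omega^*$ in $U'$ is $\lambda^{-1}$ times the intensity of pairs of markers $(z,z')$ of $\omega$ with $z'-z\in U'$. For $r\le\rho$, a ball of radius $r$ contains at most one marker. Integrating over $B(z,r)\times B(z',r)$ therefore bounds this expected number by
\begin{equation}\label{e:pairs}
\frac1{\lambda|B_r|^2}\int_{U'+B_r}\PP[V\text{ meets both }B_r\text{ and }B(y,r)]\,dy .
\end{equation}
Distinct markers are at least $3\rho$ apart. First take $U':=\{z:3\rho\le\dist(o,z)\le2/\delta\}$ and $r:=\delta$. The proof of \eqref{e:two} applies on $\TT$, and bounds the integrand by $e^{-t}C^de^{-ct}$. By Lemma \ref{l:crude}, \eqref{e:pairs} is then at most $(C/\delta^2)^de^{-ct}$, and so at most $e^{-ct}$ with a smaller $c$.

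Next take $U':=\{z\in U:\dist(o,z)>2/\delta\}$ and $r:=\rho$. By Lemma \ref{l:Harris}, the integrand is at most $\exp(te^{-1/\delta})p^2\le\gamma p^2$. By \eqref{e:p}, \eqref{e:pairs} is then at most $4t\gamma^5\lambda$.

\smallskip
\emph{Unmatched markers outside $U$.} Let $n$ and $n^*$ be the numbers of inner grains in $\omega$ and $\omega^*$. Then $\EE[n]\le t\gamma$. Since $\lambda$ is decreasing,
\[
\EE[e^{n^*}]=e^{(e-1)t|J|}\lambda(et)/\lambda(t)\le e^{2t\gamma},
\]
so $\EE[n^*]\le2t\gamma$. Let $\Xi$ be the set of $y$ such that $B(y,5\rho)$ meets an inner grain of $\omega$ or of $\omega^*$. Then $\Xi$ is independent of $\omega_{\rm out}$, and $\EE|\Xi|\le3t\gamma^2$.

Let $z\notin U$ be an unmatched marker, and let $y\in B(z,\rho)$. The hole containing $z$ is a hole of only one configuration, so the two vacant sets differ on $B(y,5\rho)$. Hence $y\in\Xi\setminus U_0$, and $\omega_{\rm out}$ does not cover $B(y,\rho)$. For fixed $y\notin U_0$, the last event has probability at most $ep$. Indeed, independently of $\omega_{\rm out}$, with probability at least $1/e$ no grain of $\omega_{\rm in}$ meets $B(y,\rho)$. Each $y$ arises from at most two markers $z$. So by \eqref{e:p}, the expected number of markers in this group is at most
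\[
2ep\,\EE|\Xi|/|B_\rho|\le Ct\gamma^3\lambda .
\]

\smallskip
Adding the three contributions gives at most $e^{-ct}+Ct\gamma^5\lambda$, as required.
\end{proof}

\end{document}
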